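\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\diff}{\mathtt{diff}}
\newcommand{\ARRAY}{\mathtt{ARRAY}}
\newcommand{\INDEX}{\mathtt{INDEX}}
\newcommand{\ELEM}{\mathtt{ELEM}}
\newcommand{\AX}{\mathcal{AX}}
\newcommand{\AXD}{\mathcal{AX}_{\mathtt{diff}}}
\newcommand{\AXP}{\mathcal{AX}^{+}_{\mathtt{diff}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cell}[2]{#1\langle #2\rangle}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\upd}{\mathrm{upd}}
\newcommand{\pub}{\mathrm{pub}}
\newcommand{\priv}{\mathrm{priv}}
\newcommand{\ite}{\mathit{ite}}
\newcommand{\word}{\mathit{word}}
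\newcommand{\col}{\mathit{col}}
\newcommand{\on}{\mathit{on}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Ppoly}{\mathrm{P/poly}}

\title{Quantifier-free Interpolation of Arrays:\\ Uniformity and Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruttomesso, Ghilardi and Ranise proved that every unsatisfiable pair $A,B$ of quantifier-free formulae in the theory of arrays with $\diff$ has a quantifier-free interpolant. We show that the interpolant needs to depend on $B$ only through the number $m$ of index terms at which $B$ writes. From $m$ and a formula $A$ of size $n$ we compute, in time $(n+m)^{O(n)}$, one formula that is an interpolant for all such $B$, however large. Nested arrays and uninterpreted symbols are allowed. We also determine how far this can be improved.
\begin{enumerate}
\item[(1)] The size bound is optimal up to the constant in the exponent. With uninterpreted symbols it is optimal even for a single pair: for formulae of sizes $n\le n'$, the smallest interpolant has worst-case size $(n')^{\Theta(n)}$.
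\item[(2)] For a single pair in the original theory, the size of the smallest interpolant is polynomially bounded in terms of the circuit complexity of SAT, and interpolants are computable in polynomial time iff $\PP=\NP$.
\item[(3)] The parameter $m$ cannot be removed by enriching the language. No extension of McCarthy's theory that allows infinitely many indexes and elements has both a decidable quantifier-free fragment and computable uniform interpolants.
\end{enumerate}
\end{abstract}

\section{Introduction}

An interpolant for two jointly unsatisfiable formulae $A$ and $B$ is a consequence of $A$ that contradicts $B$ and uses only their common symbols. Model checkers use interpolants to summarize sets of states, and usually need them to be quantifier-free. In the extensional theory of arrays such interpolants may not exist~\cite{KMZ06}. Bruttomesso, Ghilardi and Ranise~\cite{BGR12} repaired this by giving a name to the witness of extensionality. Their theory $\AXD$ consists of the universal closures of
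\begin{align}
& rd(wr(x,i,e),i)=e, \label{ax1}\\
& i\ne j\;\to\; rd(wr(x,i,e),j)=rd(x,j), \label{ax2}\\
& x\ne y\;\to\; rd(x,\diff(x,y))\ne rd(y,\diff(x,y)), \label{ax3}
\end{align}
and their main theorem says that $\AXD$ has quantifier-free interpolants.

Two questions remain: how much must the interpolant know about $B$, and how large must it be? The procedure of~\cite{BGR12} and its successors~\cite{TW16,HS18} work on $A$ and $B$ together. Ideally one would have a \emph{uniform interpolant}, or \emph{cover}, which is computed from $A$ and the common symbols and serves for every $B$. Raya and Ringeissen~\cite{RR26} recently showed that covers need not exist for arrays with $\diff$.

To see the obstruction, let $a,b,e$ be the common symbols of
\[
A\;\equiv\; rd(a,i)\ne rd(b,i)\wedge rd(a,i)=e .
\]
For every $m$, this formula has a quantifier-free consequence which says: if $a$ and $b$ differ in at most $m$ places, then $a$ stores $e$ in one of them. These consequences get strictly stronger as $m$ grows. However, a formula $B$ can bound the number of differences between two arrays only by writing, so the $m$-th consequence should be enough against any $B$ that writes at no more than $m$ positions. We prove that this is the only obstruction to uniformity, for every $A$.

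\subsection{Contributions}

Call the \emph{width} of a formula the number of distinct terms that occur in it as the index argument of $wr$. An \emph{$m$-cover} of $A$ is a single formula that is an interpolant against all formulae of width at most $m$ that contradict $A$. There is no bound on the size of these formulae, or on their number of reads, writes and $\diff$ terms.

The main result (Theorem~\ref{thm:main}) is that every formula of size $n$ has an $m$-cover, computable in time $(n+m)^{O(n)}$. For fixed $A$ this is polynomial in $m$. The result holds with nested arrays and with uninterpreted functions and predicates over all sorts. Taking for $m$ the width of $B$ gives back the theorem of~\cite{BGR12}.

The second result (Theorem~\ref{thm:lower}) gives unconditional matching lower bounds. Already for conjunctions of literals in $\AXD$, the worst-case size of $m$-covers is $(n+m)^{\Theta(n)}$ for all $m\ge2$. With uninterpreted functions, the worst-case size of ordinary interpolants for formulae of sizes $n\le n'$ is $(n')^{\Theta(n)}$. Both bounds count a repeated subterm or subformula only once.

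The third result (Theorem~\ref{thm:pure}) concerns the remaining case, ordinary interpolants in $\AXD$ itself. They have polynomial size if $\NP\subseteq\Ppoly$, and they are computable in polynomial time iff $\PP=\NP$. So a superpolynomial lower bound in this case would separate $\NP$ from $\Ppoly$.

Finally, since one new symbol restored interpolation, one may hope that a few more would give full uniformity. Theorem~\ref{thm:nocover} shows that computable covers and decidable satisfiability cannot be had together, whatever symbols and axioms are added.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:frames} proves the combination result on which both algorithms rest. Section~\ref{sec:algo} constructs $m$-covers and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:pure} treats single pairs in $\AXD$, and Section~\ref{sec:nocover} treats covers in richer theories. Related work is discussed in Section~\ref{sec:related}. The appendix shows how to eliminate conditional terms.

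\section{Formal preliminaries}\label{sec:prelim}

We work in many-sorted first-order logic with equality and non-empty sorts. Unless stated otherwise, a \emph{formula} is ground and quantifier-free, with free constants in the role of variables. Satisfiability and entailment are modulo the theory under discussion. The \emph{size} of a formula is the number of nodes and edges of the graph in which equal subterms and subformulae are shared. Conditional (if-then-else) terms are not part of the language.

\subsection{Theories of arrays}

McCarthy's theory $\AX$ has sorts $\ARRAY$, $\INDEX$, $\ELEM$ and axioms \eqref{ax1}--\eqref{ax2}. The theory $\AXD$ adds $\diff$ and \eqref{ax3}. The only free symbols in its formulae are constants.

We write $\AXP$ for any theory of the following more general kind. There are finitely many sorts, some of which are array sorts. Each array sort has an index sort and an element sort, which may be array sorts themselves, and its own symbols $rd,wr,\diff$ satisfying \eqref{ax1}--\eqref{ax3}. Formulae may contain free function and predicate symbols over any sorts. Constants are functions of arity zero.

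For lists $I,E$ of equal length, $wr(a,I,E)$ is the nested write of $E$ at $I$. For a finite set $U$ of index--element pairs with distinct indexes, $wr(a,U)$ is the nested write of these pairs in some fixed order. The \emph{distance} $d(a,b)$ of two arrays in a model is the number of indexes at which they differ. Following~\cite{TW16}, we define the \emph{iterated $\diff$ terms} of two array terms $a,b$ by
\[
a_0\equiv a,\qquad \delta_k(a,b)\equiv\diff(a_{k-1},b),\qquad
a_k\equiv wr\bigl(a_{k-1},\delta_k(a,b),rd(b,\delta_k(a,b))\bigr).
\]
The first $K$ of them require $O(K)$ new nodes.

\begin{lemma}\label{lem:delta}
If $k\le d(a,b)$, then $\delta_1(a,b),\dots,\delta_k(a,b)$ denote distinct indexes at which $a$ and $b$ differ. Moreover, $d(a,b)>k$ is expressed by the literal $a_k\ne b$.
\end{lemma}
\begin{proof}
If $a_{k-1}\ne b$, the step from $a_{k-1}$ to $a_k$ removes exactly one difference from $b$, by \eqref{ax3}. If $a_{k-1}=b$, then $a_k=b$.
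\end{proof}

\subsection{Interpolants and covers}

Let $\Sigma$ be a finite set of free symbols. A \emph{$\Sigma$-term} or \emph{$\Sigma$-formula} has all its free symbols in $\Sigma$. If $A\wedge B$ is unsatisfiable and $\Sigma$ consists of the free symbols common to $A$ and $B$, an \emph{interpolant} for $A,B$ is a $\Sigma$-formula $\theta$ such that $A\vdash\theta$ and $\theta\wedge B$ is unsatisfiable.

\begin{definition}
A formula $B$ is \emph{compatible} with $(A,\Sigma)$ if all free symbols common to $A$ and $B$ belong to $\Sigma$. A \emph{cover} of $(A,\Sigma)$ is a $\Sigma$-formula $\theta$ such that
\begin{enumerate}
\item[(i)] $A\vdash\theta$;
\item[(ii)] for every compatible $B$, if $A\wedge B$ is unsatisfiable then so is $\theta\wedge B$.
\end{enumerate}
For an \emph{$m$-cover}, (ii) is required only when $B$ has width at most $m$.
\end{definition}

\section{Frames and their combination with models}\label{sec:frames}

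In this section and the next, the theory is $\AXP$. We first describe a model of $A$ by a finite object, called a frame. We then give conditions under which a frame of $A$ and a model of $B$ can be merged into a model of $A\wedge B$.

\subsection{Frames}

Let $\Tm(A)$ consist of the subterms of $A$, the term $rd(a,i)$ for each subterm $wr(a,i,e)$, and the terms $rd(a,\diff(a,b))$ and $rd(b,\diff(a,b))$ for each subterm $\diff(a,b)$. If $A$ has size $n$, then $|\Tm(A)|\le3n$.

Consider an equivalence relation on $\Tm(A)$ that respects sorts, together with a truth value for each atom of $A$ built with a free predicate. The equivalence classes are called \emph{points}, and $V$ is the set of points. Each term $f(\bar t)\in\Tm(A)$ gives an \emph{entry} $f(\bar u)=v$, where $\bar u$ and $v$ are the classes of $\bar t$ and $f(\bar t)$. Each atom with a free predicate gives an entry in the same way, with a truth value on the right.

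Join two array points $a,b$ by an edge if there is an entry $wr(a,i,e)=b$. The connected components are called \emph{blocks}. Let $J_a$ be the set of points $i$ for which there is an entry $rd(b,i)=e$ with $b$ in the block of $a$. It depends only on the block, and it contains the indexes of all writes in the block.

\begin{definition}
These data form a \emph{frame} of $A$ if the following hold.
\begin{enumerate}
\item[(F1)] Entries with the same left side have the same right side, and $A$ evaluates to true when equality is read as the equivalence relation.
\item[(F2)] There is a \emph{table}, assigning a point $\cell{a}{i}$ to each array point $a$ and each $i\in J_a$, such that:
\begin{itemize}
\item an entry $rd(a,i)=e$ implies $\cell{a}{i}=e$;
\item an entry $wr(a,i,e)=b$ implies $\cell{b}{i}=e$, and $\cell{b}{j}=\cell{a}{j}$ for $j\in J_a\setminus\{i\}$;
\item distinct arrays $a,b$ of one block have $\cell{a}{i}\ne\cell{b}{i}$ for some $i\in J_a$.
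\end{itemize}
\item[(F3)] An entry $\diff(a,b)=i$ with $a\ne b$ implies $\cell{a}{i}\ne\cell{b}{i}$.
\end{enumerate}
\end{definition}

For arrays $a,x$ in one block, put
\[
\upd(a,x)=\{(i,\cell{x}{i}) : i\in J_a,\ \cell{x}{i}\ne\cell{a}{i}\}.
\]

\begin{lemma}\label{lem:frame}
The table of a frame is unique. It can be computed, and {\rm(F1)--(F3)} can be checked, in polynomial time. Every model $\cM$ of $A$ induces a frame whose points are the values of the terms in $\Tm(A)$. In this frame $\cell{a}{i}=rd^{\cM}(a,i)$. If $a,x$ lie in one block, then $x=wr(a,\upd(a,x))$ in $\cM$, and $d(a,x)$ is at most the width of $A$.
\end{lemma}
\begin{proof}
Let $i\in J_a$. Take a shortest path from $a$ to an array $b$ that has an entry $rd(b,i)=e$ or $wr(b',i,e)=b$. Both ends of a write at $i$ have such an entry, so no edge of the path is a write at $i$. Hence (F2) forces $\cell{a}{i}=e$. This gives the only candidate for the table, and the conditions can be checked on it. In a model, the same path shows that $rd^{\cM}(a,i)$ is a point. The other claims follow from the axioms, because arrays in one block agree outside the indexes of its writes.
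\end{proof}

\subsection{Combining a frame with a model}

Some points of the frame will be identified with members of a model of $B$. The others will be added to that model as new objects.

\begin{definition}
An \emph{interface} of a frame is a set $S\subseteq V$ with a sort-respecting equivalence relation $\sim$ on the arrays in $S$, such that:
\begin{enumerate}
\item[(S1)] if $a,i\in S$ and $i\in J_a$, then $\cell{a}{i}\in S$;
\item[(S2)] arrays of $S$ that lie in one block are equivalent;
\item[(S3)] if $a\sim b$ and $i\in(J_a\cap J_b)\setminus S$, then $\cell{a}{i}=\cell{b}{i}$.
\end{enumerate}
\end{definition}

The intended meaning of $a\sim b$ is that $a$ and $b$ agree at all new indexes. In each block that meets $S$, let the first array of $S$ in some fixed order be its \emph{anchor}. The arrays of such a block are \emph{anchored}. If $x$ has anchor $a$, we split its updates into public and private ones:
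\[
\pub(x)=\upd(a,x)\cap(S\times S),\qquad \priv(x)=\upd(a,x)\setminus\pub(x).
\]
Let $L(x)$ be the set of $i\in S$ that occur as first components in $\priv(x)$. By (S1)--(S3), $\priv(x)=\emptyset$ whenever $x\in S$. For an injective sort-preserving map $h$ from $S$ into a model, put $x^h=wr(h(a),h(\pub(x)))$.

\begin{proposition}\label{prop:glue}
Let $(S,\sim)$ be an interface of a frame of $A$. Let $B$ have width at most $m$, let $\cN\models B$, and let $W$ be the set of points of the frame of $B$ induced by $\cN$. Let $h:S\to\cN$ be injective and sort-preserving, and assume the following.
\begin{enumerate}
\item[\rm(G1)] $rd(h(a),h(i))=h(\cell{a}{i})$ for $a,i\in S$ with $i\in J_a$, and $h(x)=x^h$ for all arrays $x\in S$.
\item[\rm(G2)] $d(h(a),h(b))>m$ for all arrays $a\not\sim b$ in $S$ of the same sort.
\item[\rm(G3)] If $x\ne y$ are anchored arrays of the same sort with $\priv(x)=\priv(y)$, then $x^h$ and $y^h$ differ at some index outside $h(L(x))$.
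\item[\rm(G4)] If $x\notin S$ is anchored and $\priv(x)=\emptyset$, then $x^h\notin W$.
\item[\rm(G5)] Let $f$ be $\diff$ or a free symbol. If $f(\bar u)=v$ is an entry of $A$ with $\bar u$ in $S$, and $f(h(\bar u))=w$ is an entry of $B$, then $v\in S$ and $h(v)=w$. (For a predicate, $v=w$.)
\end{enumerate}
Then $A\wedge B$ has a model that induces the given frame of $A$.
\end{proposition}

\begin{proof}
Let $N$ be the support of $\cN$, which we take to be disjoint from $V$. Extend $h$ to an injection $g$ on $V$ by putting $g(v)=v$ for $v\notin S$, and let $D=W\cup g(V)$. It suffices to build a model that contains $D$ and satisfies the entries of $B$ and the $g$-images of the entries of $A$. Indeed, by induction on terms, such a model gives each term of $\Tm(B)$ its value in $\cN$ and each term of $\Tm(A)$ the $g$-image of its class. Fix an infinite cardinal $\lambda\ge|N|$.

\smallskip\noindent\emph{Step 1: representing arrays as functions.}
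In Steps 1 and 2 we fix one array sort and treat its indexes and elements as abstract objects. Let $\mathbb I$ consist of the indexes of $\cN$, the index points outside $S$, and $\lambda$ new objects, one of which is called $*$. Let $\mathbb E$ consist of the elements of $\cN$, the element points outside $S$, and $\lambda$ new objects. Among the latter choose an object $\bot$ and further distinct \emph{tags}, one for each $\sim$-class and one for each block without an anchor.

For a $\sim$-class $\kappa$, define its \emph{tail} $\pi_\kappa:\mathbb I\setminus N\to\mathbb E$ as follows. At $*$ it is the tag of $\kappa$. If $i\in J_a\setminus S$ for some $a\in\kappa$, then $\pi_\kappa(i)=g(\cell{a}{i})$; this is unambiguous by (S3). Elsewhere it is $\bot$.

We extend each array $z\in W\cup h(S)$, viewed as a function on the indexes of $\cN$, to $z^\sharp:\mathbb I\to\mathbb E$. If there is $a\in\kappa$ such that $z$ equals $h(a)$ or lies in the same block of $B$ as $h(a)$, we extend $z$ by $\pi_\kappa$. Otherwise we extend it by $\bot$. If two points $a,b$ qualify, then $d(h(a),h(b))\le m$ by Lemma~\ref{lem:frame}, so $a\sim b$ by (G2). Thus $z^\sharp$ is well defined. The map $z\mapsto z^\sharp$ is injective. It respects the read and write entries of $B$, because all arrays in a block of $B$ are extended in the same way.

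Next let $x\in V$ be an array. If $x$ has anchor $a$, start from the function $h(a)^\sharp$. If $x$ is not anchored, start from the function that has the tag of its block at $*$ and $\bot$ elsewhere. In both cases write $g(\cell{x}{i})$ at $g(i)$ for all $i\in J_x$, and call the result $x^\flat$. By (F2), the map $x\mapsto x^\flat$ respects the read and write entries of $A$ and is injective on each block.

\smallskip\noindent\emph{Step 2: the two representations fit together.}
Let $x$ have anchor $a\in\kappa$. For every $i\in J_a$ we have $h(a)^\sharp(g(i))=g(\cell{a}{i})$, by (G1) if $i\in S$ and by the definition of $\pi_\kappa$ otherwise. Therefore
\begin{equation}\label{eq:flat}
x^\flat=wr\bigl(x^h\cup\pi_\kappa,\ g(\priv(x))\bigr).
\end{equation}
Call an index $j$ \emph{irregular} for a function $\varphi$ with the tag of $\kappa$ at $*$ if either $j\in N$ and $\varphi(j)\notin N$, or $j\notin N$ and $\varphi(j)\ne\pi_\kappa(j)$. The irregular indexes of $x^\flat$ are exactly those written in \eqref{eq:flat}. So $x^\flat$ determines $\priv(x)$. We obtain three facts.

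\begin{enumerate}
\item[(a)] \emph{If $x\in S$, then $x^\flat=h(x)^\sharp$.} Indeed $\priv(x)=\emptyset$, $x^h=h(x)$ by (G1), and $x\in\kappa$ by (S2).
\item[(b)] \emph{If $x\ne y$, then $x^\flat\ne y^\flat$.} Suppose they are equal. Then $x,y$ lie in different blocks, and the value at $*$ shows that both are anchored, with equivalent anchors. Hence $\priv(x)=\priv(y)$. The index given by (G3) is not written in \eqref{eq:flat}, so it separates $x^\flat$ from $y^\flat$, a contradiction.
\item[(c)] \emph{If $x\notin S$ and $z\in W$, then $x^\flat\ne z^\sharp$.} Otherwise the value at $*$ shows that $x$ has an anchor in some class $\kappa$ and that $z^\sharp=z\cup\pi_\kappa$. This function has no irregular index. So $\priv(x)=\emptyset$ and $x^h=z$, contrary to (G4).
\end{enumerate}

Consequently $z\mapsto z^\sharp$ and $g(x)\mapsto x^\flat$ together define an injection on the arrays of $D$ of the given sort. Let $\mathbb A$ be the set of functions $\mathbb I\to\mathbb E$ at finite distance from one of its images or from the constant function $\bot$. The set $\mathbb A$ is closed under updates, and $|\mathbb A|=|\mathbb I|=|\mathbb E|=\lambda$.

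\smallskip\noindent\emph{Step 3: assembling the model.}
Interpret each sort by a set of cardinality $\lambda$ that contains the members of $D$ of that sort. For each array sort we have injections from the arrays, indexes and elements of $D$ into $\mathbb A$, $\mathbb I$ and $\mathbb E$, the last two being inclusions. Since $D$ is finite, they extend to three bijections on the corresponding sorts. Define $rd$ and $wr$ for this array sort by transporting application and update along these bijections. Different array sorts have different symbols, so the definitions do not interfere. Axioms \eqref{ax1}--\eqref{ax2}, extensionality, and all read and write entries now hold.

Define $\diff$ and the free symbols as the entries prescribe. The image of an entry $f(\bar u)=v$ of $A$ can have the same left side as an entry of $B$ only if $\bar u$ lies in $S$, and then the right sides agree by (G5). The prescribed values of $\diff$ satisfy \eqref{ax3}, by (F3) for the two frames and the read entries that accompany each $\diff$ entry. On the remaining pairs, let $\diff$ choose a place of difference whenever there is one. Complete the interpretation arbitrarily.
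\end{proof}

Taking $S=\emptyset$, $B\equiv\top$ and any model $\cN$, we get the converse of Lemma~\ref{lem:frame}.

\begin{corollary}\label{cor:frame}
Every frame of $A$ is induced by a model of $A$.
\end{corollary}

\section{An interpolation algorithm for bounded width}\label{sec:algo}

Conditions (G1)--(G3) refer to $B$ only through $m$. We shall make $S$ so large that (G4) is vacuous and (G5) follows from literals that do not depend on $B$. If the points of $S$ are named by $\Sigma$-terms, all the hypotheses of Proposition~\ref{prop:glue} then follow from one $\Sigma$-formula.

\subsection{Plans and certificates}

Fix $A$ of size at most $n$, where $n\ge2$. Fix also $\Sigma$ and $m\ge0$, and put $K=n+m$. A \emph{naming} of $S\subseteq V$ lists the points of $S$ in some order and gives each point $v$ a $\Sigma$-term $\hat v$ of its sort. Each name is formed from earlier names by one of these rules:
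\begin{enumerate}
\item[(N1)] $\hat v\equiv f(\hat u_1,\dots,\hat u_r)$, where $f(u_1,\dots,u_r)=v$ is an entry and $f$ is $\diff$ or belongs to $\Sigma$;
\item[(N2)] $\hat v\equiv rd(\hat a,\hat\imath)$, where $v=\cell{a}{i}$;
\item[(N3)] $\hat v\equiv wr(\hat a,\hat U)$, where $v$ is an array in the block of $a$ and $U=\upd(a,v)$;
\item[(N4)] $\hat v\equiv\delta_k(\hat a,\hat b)$, where $1\le k\le K$.
\end{enumerate}
A hat on a set is applied to all the points occurring in it. Rule (N1) with $r=0$ names the constants of $\Sigma$. For an array $x$ with anchor $a$, let $x^\circ$ be the term $wr(\hat a,\widehat{\pub(x)})$.

\begin{definition}
A \emph{plan} consists of a frame of $A$, an interface $(S,\sim)$ and a naming of $S$, such that:
\begin{enumerate}
\item[(P1)] if $f(\bar u)=v$ is an entry, $f$ is $\diff$ or a function symbol of $\Sigma$, and $\bar u$ lies in $S$, then $v\in S$;
\item[(P2)] every anchored array $x$ with $\priv(x)=\emptyset$ belongs to $S$.
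\end{enumerate}
Its \emph{certificate} is the conjunction of the following literals, where compared points always have the same sort:
\begin{enumerate}
\item[(C0)] $\hat u\ne\hat v$, for distinct $u,v\in S$;
\item[(C1)] $rd(\hat a,\hat\imath)=\hat e$, for $a,i\in S$ with $i\in J_a$ and $e=\cell{a}{i}$; and $\hat x=x^\circ$, for arrays $x\in S$;
\item[(C2)] $d(\hat a,\hat b)>m$, written as in Lemma~\ref{lem:delta}, for arrays $a\not\sim b$ in $S$;
\item[(C3)] $wr(x^\circ,\hat L,rd(y^\circ,\hat L))\ne y^\circ$, for anchored $x\ne y$ with $\priv(x)=\priv(y)$, where $L$ lists $L(x)$ and $rd$ is applied componentwise;
\item[(C4)] for each entry of $\diff$ or of a symbol of $\Sigma$ with all arguments in $S$, the literal obtained by replacing its points by their names.
\end{enumerate}
\end{definition}

The algorithm enumerates all plans and returns the disjunction $\theta_m$ of their certificates.

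\begin{lemma}\label{lem:sound}
Let $C$ be a certificate, and let $B$ be compatible with $(A,\Sigma)$ and of width at most $m$. If $C\wedge B$ is satisfiable, so is $A\wedge B$.
\end{lemma}
\begin{proof}
Let $\cN\models C\wedge B$, and let $h(v)$ be the value of $\hat v$ in $\cN$. By (C0) the map $h$ is injective, and $x^\circ$ has value $x^h$. The literals (C1)--(C3) state (G1)--(G3). Condition (G4) is vacuous by (P2). A free symbol with entries in both frames belongs to $\Sigma$, so (G5) follows from (P1) and (C4). Proposition~\ref{prop:glue} applies.
\end{proof}

\begin{lemma}\label{lem:complete}
Every model of $A$ satisfies some certificate.
\end{lemma}
\begin{proof}
Take the frame induced by $\cM\models A$. Starting from $S=\emptyset$, add a point to $S$ whenever one of (N1)--(N4) gives it a name whose value in $\cM$ is that point. Stop when no point can be added. For (N1)--(N3) the value is automatically right, by Lemma~\ref{lem:frame}. Hence (P1) and (S1) hold. By (N4) and Lemma~\ref{lem:delta},
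\begin{equation}\label{eq:near}
\text{if $a,b\in S$ and $d(a,b)\le K$, then every point at which $a,b$ differ is in $S$.}
\end{equation}
For arrays $a,b\in S$ of one sort, put $a\sim b$ if they agree in $\cM$ at all index points outside $S$. Then (S3) is clear. Arrays in one block have distance at most $n$, so \eqref{eq:near} gives (S2). Rule (N3) gives (P2). We therefore have a plan.

The literals (C0), (C1) and (C4) hold in $\cM$ because every name denotes its point and $\priv(x)=\emptyset$ for $x\in S$. If $a\not\sim b$, then $d(a,b)>K\ge m$ by \eqref{eq:near}, which gives (C2). For (C3), note that $x=wr(x^\circ,\priv(x))$ and $y=wr(y^\circ,\priv(y))$ in $\cM$. If the private updates are equal and $x\ne y$, then $x^\circ$ and $y^\circ$ differ at an index that these updates do not touch. That index lies outside $L(x)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a formula of $\AXP$ of size at most $n$, where $n\ge2$. For every finite set $\Sigma$ of free symbols and every $m\ge0$, an $m$-cover of $(A,\Sigma)$ in disjunctive normal form can be computed in time $(n+m)^{O(n)}$.
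\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, $\theta_m$ is an $m$-cover. There are at most $3n$ points, so there are $n^{O(n)}$ candidates for a frame with an interface. The table does not have to be guessed, by Lemma~\ref{lem:frame}. A naming has at most $3n$ steps. Each step is specified by a rule, an entry or at most three points, and a number $k\le K$. Thus there are $(nK)^{O(n)}$ candidates for a plan. Checking a candidate and writing its certificate take time polynomial in $n+m$.
\end{proof}

\begin{corollary}\label{cor:pair}
In $\AXP$, an unsatisfiable pair of formulae of sizes at most $n$ and $n'$, in either order, with $2\le n\le n'$, has an interpolant computable in time $(n')^{O(n)}$.
\end{corollary}
\begin{proof}
Compute an $n'$-cover of the smaller formula over the common symbols. Negate it if the smaller formula is the second one.
\end{proof}

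\begin{corollary}\label{cor:one}
In $\AXD$, if $\Sigma$ contains at most one array constant, then $(A,\Sigma)$ has a cover, computable in time $n^{O(n)}$.
\end{corollary}
\begin{proof}
An array can be named only by that constant or by (N3). So in every plan the arrays of $S$ lie in one block, and (G2) is vacuous by (S2). The proof of Lemma~\ref{lem:sound} then applies to $B$ of any width, and $\theta_0$ is a cover.
\end{proof}

\subsection{An example}

Return to $A\equiv rd(a,i)\ne rd(b,i)\wedge rd(a,i)=e$, with $\Sigma=\{a,b,e\}$. Its only frame has five points: $a$, $b$, $i$, $e$ and the class of $rd(b,i)$. The plan with $S=\{a,b,e\}$ and $a\not\sim b$ has a certificate equivalent to $d(a,b)>m$. Other plans name $i$ by some $\delta_k\equiv\delta_k(a,b)$. This leads to
\[
\eta_m\;\equiv\; d(a,b)>m\ \vee\ \bigvee_{k=1}^{m}\bigl(rd(a,\delta_k)\ne rd(b,\delta_k)\wedge rd(a,\delta_k)=e\bigr).
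\]
By Lemma~\ref{lem:delta}, $A\vdash\eta_m$. Lemma~\ref{lem:sound} applies to the first disjunct, and each other disjunct supplies a value for $i$. So $\eta_m$ is an $m$-cover.

If $A$ had a cover $\theta$, say of width $m$, we would have $\eta_m\vdash\theta\vdash\eta_{m+1}$. This fails in a model where $d(a,b)=m+1$ and $a$ never stores $e$. Hence Corollary~\ref{cor:one} does not extend to two arrays.

\section{Lower bounds}\label{sec:lower}

The lower bounds use the freedom that axiom \eqref{ax3} leaves to $\diff$. We construct a formula that depends on one value of $\diff$ among exponentially many, and show that an interpolant needs a separate subterm for each of them.

\begin{theorem}\label{thm:lower}\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $k\ge1$, $m\ge2$ and $l=\max(k,m-2)$. In $\AXD$ there are a conjunction of literals $A$ of size $O(k)$ and a set $\Sigma$ such that every $m$-cover of $(A,\Sigma)$ has size at least $l^k$.
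\item[\rm(ii)] Let $1\le k\le l$. In $\AXD$ with one further sort and two free unary functions, there are jointly unsatisfiable conjunctions of literals $A,B$, of sizes $O(k)$ and $O(l)$, all of whose interpolants have size at least $l!/(l-k)!\ge(l/\mathrm e)^k$.
\end{enumerate}
Hence the bounds of Theorem~\ref{thm:main} (for $m\ge2$) and of Corollary~\ref{cor:pair} are optimal up to the constant in the exponent.
\end{theorem}

\begin{proof}
Take array constants $a,b,c,r$, index constants $s_1,s_2$ and an element constant $o$. Define terms by $\word()\equiv o$ and
\begin{align*}
\mathit{cat}(e,e')&\equiv rd\bigl(r,\diff(wr(wr(a,s_1,e),s_2,e'),c)\bigr),\\
\word(i_1,\dots,i_p)&\equiv \mathit{cat}\bigl(\word(i_1,\dots,i_{p-1}),rd(b,i_p)\bigr).
\end{align*}
With lists of constants $J\equiv j_1,\dots,j_l$ and $E\equiv e_1,\dots,e_l$, put
\begin{align*}
A_k&\equiv \word(i_1,\dots,i_k)=o\ \wedge\ \bigwedge_{p=1}^k rd(a,i_p)\ne rd(b,i_p),\\
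U_l&\equiv b=wr(a,J,E),\\
H&\equiv\bigwedge_{w\in\{1,\dots,l\}^k}\word(j_{w_1},\dots,j_{w_k})\ne o .
\end{align*}
The formula $A_k\wedge U_l$ forces each $i_p$ to equal some $j_q$. So $A_k\wedge U_l\wedge H$ is unsatisfiable.

Let $\Omega$ be the set of words over $\{1,\dots,l\}$, with empty word $\varepsilon$. Define a model $\cN$ with element set $\Omega$, index set $\Omega\sqcup\{s_1,s_2\}$, and all functions as arrays. Put $o=\varepsilon$ and $j_q=e_q=q$. The array $a$ is constantly $\varepsilon$, and $c$ is constantly $1$. The array $r$ is the identity on $\Omega$ and $b$ is the identity on one-letter words; both are $\varepsilon$ elsewhere.

Write $a_{u,v}$ for $a$ updated with $u$ at $s_1$ and $v$ at $s_2$. This array differs from $c$ at every index in $\Omega$, so we may let $\diff(a_{u,v},c)$ be the concatenation $uv$. On the other pairs, choose any values allowed by \eqref{ax3}. Then $\mathit{cat}$ denotes concatenation, and $\cN\models U_l\wedge H$.

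For a word $w=w'q$ of length $k$ with last letter $q$, put $x_w=a_{w',q}$. These arrays are pairwise distinct. Let $\cN_w$ be obtained from $\cN$ by changing the single value $\diff(x_w,c)$ to $\varepsilon$ and interpreting $i_p$ as $w_p$. Only the last step in the evaluation of $\word(i_1,\dots,i_k)$ is affected, so $\cN_w\models A_k\wedge U_l$. Induction on subterms gives the following.

\begin{quote}
$(\ast)$\quad A formula without the constants $i_p$ that has different truth values in $\cN$ and $\cN_w$ contains an array term whose value in $\cN$ is $x_w$.
\end{quote}

(i) If $l=m-2$, take $A\equiv A_k$ and $B\equiv U_l\wedge H$, which has width $m$. Otherwise $l=k$, and we take $A\equiv A_k\wedge U_l$ and $B\equiv H$, which has width $2$. Let $\Sigma$ consist of the constants of $A$ other than the $i_p$. An $m$-cover is false in $\cN$ and true in every $\cN_w$. By $(\ast)$ it has at least $l^k$ subterms.

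(ii) Add a sort with constants $z_0,\dots,z_k$, a function $\mathit{prev}$ on this sort, and a function $\col$ from $\INDEX$ to it. Put
\begin{align*}
A\equiv{}& A_k\wedge\bigwedge_{p=1}^k \col(i_p)=z_p,\\
B\equiv{}& U_l\wedge \word(j_1,\dots,j_k)\ne o\wedge\bigwedge_{q=k+1}^{l}\col(j_q)=z_0\\
&\wedge\bigwedge_{p=1}^k\bigl(\col(j_p)=z_p\wedge \mathit{prev}(z_p)=z_{p-1}\wedge z_p\ne z_0\bigr).
\end{align*}
Under $B$ the $z_p$ are distinct, since $z_p=z_q$ with $p<q$ would give $z_0=z_{q-p}$. So $A\wedge B$ forces $i_p=j_p$ for all $p$, and is unsatisfiable. Let $\theta$ be an interpolant.

Let $w$ be a word of length $k$ without repeated letters. Expand both $\cN$ and $\cN_w$ by the sort $\{0,\dots,k\}$, with $z_p=p$ and $\mathit{prev}(p)=\max(p-1,0)$. Let $\col(w_p)=p$, and let $\col$ be $0$ elsewhere. Reinterpret both $J$ and $E$, which do not occur in $\theta$, as one ordering of the letters that starts with $w$. The expansion of $\cN_w$ satisfies $A$ and that of $\cN$ satisfies $B$. As in $(\ast)$, $\theta$ contains an array term with value $x_w$ in the expansion of $\cN$.

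No symbol leads from the new sort back to the old ones, so this term contains no new symbol. Its value is therefore already determined by $\cN$, which does not depend on $w$. Hence $\theta$ has a different subterm for each of the $l!/(l-k)!$ words $w$. Finally, $l!/(l-k)!=\binom lk k!\ge(l/k)^k(k/\mathrm e)^k$.
\end{proof}

\section{Interpolants for a single pair in the original theory}\label{sec:pure}

In Theorem~\ref{thm:lower}(ii), the relevant word is recorded by $\col$, which no array term can inspect. Nothing can be hidden in this way in $\AXD$, because reads, writes and $\diff$ can simulate case distinctions. Write $\ite(\psi,t,t')$ for the conditional term that denotes $t$ if $\psi$ holds and $t'$ otherwise. The next lemma is proved in Appendix~\ref{app:ite}.

\begin{lemma}\label{lem:ite}
Let $\varphi$ be a formula of $\AXD$ with conditional terms, and let $c$ be an array constant. In polynomial time one can compute an equivalent formula without conditional terms, using only $c$ and the constants of $\varphi$.
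\end{lemma}

Let $\mathit{sat}(n)$ be the least size of a Boolean circuit that decides SAT on inputs of length at most $n$.

\begin{theorem}\label{thm:pure}\leavevmode
\begin{enumerate}
\item[\rm(i)] There is a constant $\gamma$ such that every unsatisfiable pair in $\AXD$ of total size $n\ge2$ has an interpolant of size at most $(n+\mathit{sat}(n^\gamma))^\gamma$.
\item[\rm(ii)] Interpolants for unsatisfiable pairs in $\AXD$ are computable in polynomial time iff $\PP=\NP$.
\end{enumerate}
\end{theorem}

The interpolant will describe a run of a procedure that explores a model and tells models of $A$ from models of $B$.

\subsection{The exploration procedure}

Let $A\wedge B$ be unsatisfiable, with $A,B$ of total size $n$ and set of common constants $\Sigma$. In this section $K=3n+1$. For a finite set $P$ of $\Sigma$-terms, define:
\begin{itemize}
\item $X$: the index terms of $P$, and the terms $\delta_k(a,b)$ for array terms $a,b\in P$ and $k\le K$;
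\item $Z$: the element terms of $P$, and the terms $rd(a,i)$ for array terms $a\in P$ and $i\in X$;
\item $Q=P\cup X\cup Z$.
\end{itemize}
All array terms of $Q$ belong to $P$. Given a model $\cN$, let $\Delta$ be the conjunction of all equalities and disequalities between terms of $Q$ that hold in $\cN$.

\begin{lemma}\label{lem:transfer}
Let $a,a'\in P$, let $I,I'$ be lists from $X$ that together contain fewer than $K$ distinct terms, and let $E,E'$ be lists from $Z$. Then $wr(a,I,E)=wr(a',I',E')$ has the same truth value in all models of $\Delta$.
\end{lemma}
\begin{proof}
If the two arrays differ, they differ at the value of a term of $X$. This is clear if they differ at an index in $I$ or $I'$. Otherwise $a,a'$ differ at an index outside $I$ and $I'$. Some $\delta_k(a,a')$ with $k\le K$ is such an index, because these terms list either all differences or $K$ distinct ones. For each $i\in X$, the formula $\Delta$ determines terms of $Z$ that denote the contents of the two arrays at $i$, and it decides whether these terms are equal.
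\end{proof}

The procedure starts with $P=\Sigma$ and performs $n+1$ rounds of the following steps. If it has not rejected by then, it \emph{accepts}.
\begin{enumerate}
\item[(1)] Compute $Q$, and obtain $\Delta$ by equality tests in $\cN$. If $A\wedge\Delta$ is unsatisfiable, \emph{reject}.
\item[(2)] Find the first frame of $A\wedge\Delta$ in lexicographic order. By Corollary~\ref{cor:frame} it is induced by a model $\cM$. In the frame of $A$ induced by $\cM$, let $S$ be the set of points that are values of terms of $Q$. For each $v\in S$ let $\hat v$ be the first such term.
\item[(3)] Add to $P$ the term $\diff(\hat a,\hat b)$ for each entry $\diff(a,b)=i$ of $A$ with $a,b\in S$. Add also the term $x^\circ\equiv wr(\hat a,\widehat{\pub(x)})$ for each array point $x$ with an anchor $a$.
\end{enumerate}
Steps (2) and (3) use only the frame of $A\wedge\Delta$, and not $\cM$ itself. Each round adds at most $n$ terms to $P$, each with $O(n)$ new nodes, so all objects have polynomial size. By Lemma~\ref{lem:frame} and Corollary~\ref{cor:frame}, frames are polynomially checkable witnesses of satisfiability. Thus the procedure runs in deterministic polynomial time with a SAT oracle.

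\begin{lemma}\label{lem:explore}
The procedure accepts every model of $A$ and rejects every model of $B$.
\end{lemma}
\begin{proof}
If $\cN\models A$, then $A\wedge\Delta$ is always satisfiable. So let $\cN\models B$, and consider the induced frame of $B$, with points $W$. Call an array of $W$ \emph{found} if it is the value in $\cN$ of a term of $P$. Call an entry $\diff(z,z')=w$ of $B$ \emph{found} if $P$ contains terms $t$, $t'$ and $\diff(t,t')$ such that $t,t'$ have values $z,z'$ in $\cN$. There are at most $n$ arrays and $\diff$ entries of $B$ in all. It suffices to show that every round that does not reject finds a new one.

Consider such a round, with $P$ as it is before step (3). For arrays of $S$, put $a\sim b$ if they agree in $\cM$ at all index points outside $S$. The definition of $Z$ gives (S1), and that of $X$ gives \eqref{eq:near}. As in Lemma~\ref{lem:complete}, $(S,\sim)$ is an interface. Let $h(v)$ be the value of $\hat v$ in $\cN$. Both $\cM$ and $\cN$ satisfy $\Delta$. So $h$ is injective, and a term of $Q$ denotes $v$ in $\cM$ iff it denotes $h(v)$ in $\cN$.

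We check (G1)--(G3) with $m=n$. As in Lemma~\ref{lem:complete}, (G1) and (G3) hold for the inclusion of $S$ in $\cM$. The read equations of (G1) belong to $\Delta$, and its array equations pass to $\cN$ by Lemma~\ref{lem:transfer}. So does (G3), because it can be written as $wr(x^\circ,\hat L,E)\ne wr(y^\circ,\hat L,E)$, where $L$ lists $L(x)$, $a$ is the anchor of $x$, and $E\equiv rd(\hat a,\hat L)$. All write indexes here are names of points, so there are at most $3n<K$ of them. Finally, if $a\not\sim b$, then $d(a,b)>K$ in $\cM$. Then $\Delta$ records $K$ distinct differences between $\hat a$ and $\hat b$, which gives (G2).

Since $A\wedge B$ is unsatisfiable, Proposition~\ref{prop:glue} shows that (G4) or (G5) fails.

Suppose (G4) fails for $x\notin S$. Then $x^\circ$ denotes $x$ in $\cM$ and some $z\in W$ in $\cN$. If a term of $P$ denoted $z$ in $\cN$, it would denote $x$ in $\cM$ by Lemma~\ref{lem:transfer}, and $x$ would be in $S$. So $z$ has not been found before, and step (3) finds it.

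Suppose (G5) fails. It holds for constants, because $\Sigma\subseteq P$. So it fails for an entry $\diff(a,b)=i$ of $A$ and an entry $\diff(h(a),h(b))=w$ of $B$. If the latter had been found through $t,t'$, then $t,t'$ would denote $a,b$ in $\cM$. The term $\diff(t,t')\in P$ would then show that $i\in S$ and $h(i)=w$. So this entry has not been found before, and step (3) finds it.
\end{proof}

\subsection{From the procedure to an interpolant}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
By Lemma~\ref{lem:explore}, any $\Sigma$-formula that expresses acceptance is an interpolant. The procedure accesses $\cN$ only by applying $rd$, $wr$ or $\diff$ to terms already built, and by testing two such terms for equality. We unroll the computation in the usual way. The configuration after each step is given by a Boolean circuit in the outcomes of the earlier tests, with oracle calls answered by circuits for SAT.

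If $\Sigma$ has no array constant, then $Q=\Sigma$ throughout, and we obtain a circuit in the equations between constants. Otherwise fix an array constant $c\in\Sigma$. For each step and each sort we define a term, called a register, that denotes the value built at that step. If no value of that sort is built, it denotes $c$, $\diff(c,c)$ or $rd(c,\diff(c,c))$. The constants of $\Sigma$ are the initial registers. The configuration determines which operation is applied to which registers. So a new register is a case distinction, written with $\ite$, among polynomially many applications of $rd,wr,\diff$ to earlier registers. Likewise, the outcome of a test is a case distinction among polynomially many equations. Lemma~\ref{lem:ite} then removes the conditional terms.

This proves (i). If $\PP=\NP$, the circuits for SAT can be constructed in polynomial time, and hence so can the interpolant.

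For the converse we use Selman's argument for P-selective sets~\cite{Sel79}. Let $p$ be a variable of a propositional formula. Obtain $A$ and $B$ by setting $p$ to true and to false, and replace every other variable by an equation between fresh index constants, using different constants in $A$ and in $B$. Run the interpolation algorithm for its polynomial time bound. Set $p$ to true if the output is a constant-free formula that evaluates to true, and to false otherwise. If exactly one of $A,B$ is satisfiable, this selects that one. So the choice always preserves satisfiability, and repeating it for all variables decides SAT.
\end{proof}

\section{Covers in richer theories of arrays}\label{sec:nocover}

We now show that the parameter $m$ in Theorem~\ref{thm:main} cannot be traded for a richer language. We use two classical results.
\begin{itemize}
\item In the class of substructures of models of a theory, every member extends to an \emph{existentially closed} one, that is, a member that satisfies every existential formula with parameters from it that holds in some extension within the class~\cite{Hod93}.
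\item For first-order sentences with one binary predicate, no decidable set contains all sentences that have a finite model and no unsatisfiable sentence (Trakhtenbrot's inseparability theorem; see~\cite{BGG97}).
\end{itemize}

\begin{theorem}\label{thm:nocover}
Let $T$ be a theory, in any computable signature, that extends $\AX$ and has a model in which $\INDEX$ and $\ELEM$ are both infinite. If quantifier-free $T$-satisfiability is decidable, then no algorithm computes a cover of $(A,\Sigma)$ for every formula $A$ with free constants and every set $\Sigma$ of such constants.
\end{theorem}
\begin{proof}
Suppose there is such an algorithm. Let $\mathcal E$ be the class of existentially closed substructures of models of $T$. We first recall why covers eliminate quantifiers in $\mathcal E$ (cf.~\cite{CGG21}). Let $\theta(\bar y)$ be a cover of $\varphi(\bar x,\bar y)$ with respect to $\bar y$, and let $\cM\in\mathcal E$. The implication $\varphi\to\theta$ holds in $\cM$, being a universal consequence of $T$. Conversely, let $\cM\models\theta(\bar p)$. Every finite part of the diagram of $\cM$, together with $\bar y=\bar p$, is $T$-consistent with $\theta$, and hence with $\varphi$. By compactness, $\exists\bar x\,\varphi(\bar x,\bar p)$ holds in a model of $T$ that extends $\cM$. So it holds in $\cM$.

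Thus every first-order sentence $\psi$ can be effectively turned into a ground formula $\psi^*$ that is equivalent to it throughout $\mathcal E$. Now $\psi$ holds in some member of $\mathcal E$ iff $\psi^*$ is $T$-satisfiable. So this property of $\psi$ is decidable.

For array parameters $a,b,c,c'$, consider the relation on elements defined by
\[
R(e,e')\;\equiv\;\exists i\,\bigl(rd(a,i)\ne rd(b,i)\wedge rd(c,i)=e\wedge rd(c',i)=e'\bigr).
\]
In a model of $\AX$ with infinitely many indexes and elements, every finite binary relation on elements has this form. To see this, choose any $a$ and a different index for each pair. Obtain $b$ by changing $a$ at these indexes, and obtain $c,c'$ by writing the components of the pairs there.

Given a sentence $\chi$ with one binary predicate, let $\psi_\chi$ say that there are parameters for two such relations $R,R'$ for which the set $\{e:R'(e,e)\}$ is non-empty and, equipped with $R$, satisfies $\chi$. If $\chi$ is unsatisfiable, so is $\psi_\chi$. If $\chi$ has a finite model, then $\psi_\chi$ holds in any member of $\mathcal E$ that extends the given infinite model of $T$. We have obtained a decidable set that contradicts Trakhtenbrot's theorem.
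\end{proof}

\section{Related work and Conclusions}\label{sec:related}

\subsection{Interpolation}

The existence of interpolants for $\AXD$ is due to~\cite{BGR12}. It was extended to free symbols and to combinations of theories, by means of strong amalgamation, in~\cite{BGR14}. Proposition~\ref{prop:glue} is a finite, quantitative counterpart of these amalgamation results. The device of separating arrays at an extra index comes from~\cite{BGR12}. The transport along bijections is the usual argument behind the Nelson--Oppen method~\cite{NO79}, and blocks are the weak equivalence classes of Christ and Hoenicke~\cite{CH15}.

Totla and Wies~\cite{TW16} use iterated $\diff$ terms to reduce array interpolation to interpolation with uninterpreted symbols, by instantiating the axioms with terms computed from both formulae. Hoenicke and Schindler~\cite{HS18} extract interpolants from a refutation of $A\wedge B$, in a setting that includes uninterpreted symbols. Their interpolants for individual array lemmas are exponential in the worst case for extensionality lemmas and quadratic otherwise, and they give examples that require these sizes. The bounds here concern arbitrary formulae, and they separate the roles of the smaller and the larger one.

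Ghilardi, Gianola, Kapur and Naso~\cite{GGKN23} study contiguous arrays in which $\diff$ returns the largest place of difference, and reduce interpolation to a problem of polynomial size in the index theory with free symbols. Their $\diff$ is determined by the contents of the arrays, so it lacks the freedom exploited in Section~\ref{sec:lower}.

The rounds in Section~\ref{sec:pure} adapt the classical argument that bounds the depth of a decision tree by the product of two certificate complexities; see Blum and Impagliazzo~\cite{BI87}. In the other direction, Mundici~\cite{Mun84} showed that propositional interpolants of polynomial size would imply $\NP\cap\mathrm{coNP}\subseteq\Ppoly$. This applies to $\AXD$, since equations between index constants can serve as propositional variables.

\subsection{Uniform interpolation}

Covers were studied for verification by Gulwani and Musuvathi~\cite{GM08}, and related to model completions by Calvanese et al.~\cite{CGG21}. Komuravelli et al.~\cite{KBGM15} eliminate quantified array variables at the price of quantifiers over the other sorts, and approximate this by projections guided by a model. Our certificates are also read off from models, but they eliminate symbols of all sorts.

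The failure of uniform interpolation for arrays with $\diff$ is due to Raya and Ringeissen~\cite{RR26}. Theorem~\ref{thm:main} gives the uniformity that remains, and Theorem~\ref{thm:nocover} extends the negative result, for computable covers, to all decidable extensions. The same paper obtains covers for the simple flat array fragment. That fragment refers to elements only inside pointwise set comprehensions and does not contain the quantifier-free language of $\AX$, so Theorem~\ref{thm:nocover} does not apply to it. The full first-order theory of arrays is known to be undecidable~\cite{BMS06}. Theorem~\ref{thm:nocover} requires inseparability, because an extension of an undecidable theory may be decidable.

\subsection{Conclusions and Future Work}

An array interpolant needs to know a single number about the second formula, and the worst-case cost of this uniformity is $(n+m)^{\Theta(n)}$. Three matters are not settled here. First, we do not know whether $\AXD$ has interpolants of polynomial size exactly when propositional logic does; Theorem~\ref{thm:pure} derives them from the assumption $\NP\subseteq\Ppoly$, which is at least as strong. Second, Theorem~\ref{thm:nocover} does not exclude a decidable extension in which covers exist but cannot be computed. Third, our constructions add new indexes and elements freely, so they do not apply as they stand to arithmetic or finite sorts.

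\appendix

\section{Proof of Lemma~\ref{lem:ite}}\label{app:ite}

Throughout, constants range over $c$ and the constants of $\varphi$, and $y,y'$ are array constants. All translations proceed bottom-up and add polynomially many nodes for each node translated.

\smallskip\noindent\emph{Step 1: conditionals of sort $\ARRAY$.}
Start at an array term $t$, and follow the selected branch of each conditional and the first argument of each write. This gives a path that ends in an array constant. For each node $t'$, the statement that $t'$ is on the path is a Boolean circuit $\on(t,t')$, of polynomial size, in the conditions below $t$.

Define a term $t_y$ by starting from $y$ and going through the writes $t'\equiv wr(\cdot,k,e)$ that can occur on the path, subterms first. For each of them, replace the current array $x$ by
\[
wr\bigl(x,k,\ite(\on(t,t'),e,rd(x,k))\bigr).
\]
Exactly one $y$ satisfies $\on(t,y)$, and for this $y$ we have $t=t_y$. So we may replace $rd(t,k)$, $\diff(t,t')$ and $t=t'$ by case distinctions over $y$ and $y'$ that use $t_y$ and $t'_{y'}$. Only conditionals of sorts $\INDEX$ and $\ELEM$ remain. We also replace each array equation $x=x'$ by the equivalent $rd(x,\diff(x,x'))=rd(x',\diff(x,x'))$.

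\smallskip\noindent\emph{Step 2: two indexes and two elements are available.}
Let $i,j$ be index terms and $u,v$ element terms, all without conditionals. We construct a formula $\varphi_{ijuv}$ without conditionals that is equivalent to $\varphi$ whenever $i\ne j$ and $u\ne v$.

For index terms $k,l$ and element terms $e,e'$ we have
\[
\ite(k=l,e,e')=rd(wr(wr(c,l,e'),k,e),l).
\]
An equation between elements reduces to one between indexes. With $x\equiv wr(wr(c,i,e),j,e)$,
\[
e=e'\quad\leftrightarrow\quad \diff(x,wr(x,i,e'))=\diff(x,wr(x,j,e')).
\]
Indeed, if $e=e'$ both sides of the last equation are $\diff(x,x)$, and otherwise they are $i$ and $j$.

So we can express an element conditional whose condition is an atom. For each subformula $\psi$ we then obtain a term $[\psi]$ equal to $\ite(\psi,u,v)$, using
\[
[\top]\equiv u,\qquad[\neg\psi]\equiv\ite([\psi]=u,v,u),\qquad[\psi\wedge\chi]\equiv\ite([\psi]=u,[\chi],v).
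\]
An arbitrary element conditional $\ite(\psi,e,e')$ is now $\ite([\psi]=u,e,e')$.

For an index conditional $\ite(\psi,k,l)$, put
\[
x\equiv wr(wr(c,k,u),l,u),\quad x'\equiv wr(x,k,\ite(\psi,v,u)),\quad x''\equiv wr(x',l,\ite(\psi,rd(x',l),v)).
\]
The arrays $x$ and $x''$ differ exactly at $k$ if $\psi$ holds, and exactly at $l$ otherwise. Hence $\ite(\psi,k,l)=\diff(x,x'')$.

\smallskip\noindent\emph{Step 3: the degenerate case.}
Let $i_0\equiv\diff(c,c)$, and define sets of terms of polynomial size:
\begin{itemize}
\item $E_0$: the element constants and the terms $rd(y,i_0)$;
\item $Y_1$: the array constants and the terms $wr(y,i_0,e)$ with $e\in E_0$;
\item $I_1$: the index constants and the terms $\diff(x,x')$ with $x,x'\in Y_1$;
\item $E_1$: the terms of $E_0$ and the terms $rd(y,k)$ with $k\in I_1$.
\end{itemize}
Let $\rho$ say that all terms of $I_1$ are equal or all terms of $E_1$ are equal. If $\rho$ holds, the values of $\Lambda=Y_1\cup I_1\cup E_1$ are closed under the three operations. This is clear for $\diff$. If all terms of $I_1$ equal $i_0$, reading gives a value of $E_0$ and writing gives a value of $Y_1$. If all terms of $E_1$ are equal, writing one of them at an index of $I_1$ leaves every $y$ unchanged. In that case $Y_1$ denotes only the array constants, and closure follows again.

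For each term $t$ of $\varphi$ and each $q\in\Lambda$ of its sort, we define a formula $\mathit{eq}(t,q)$ that is equivalent to $t=q$ under $\rho$. For a symbol $f$ of arity $p\le3$, constants included, put
\[
\mathit{eq}(f(t_1,\dots,t_p),q)\;\equiv\bigvee_{q_1,\dots,q_p\in\Lambda}\Bigl(f(q_1,\dots,q_p)=q\wedge\bigwedge_{s=1}^p\mathit{eq}(t_s,q_s)\Bigr),
\]
where the $q_s$ range over terms of the right sorts. A conditional becomes a Boolean case distinction, and an atom $t=t'$ becomes $\bigvee_q(\mathit{eq}(t,q)\wedge\mathit{eq}(t',q))$. This yields a formula $\varphi_0$ without conditionals that is equivalent to $\varphi$ under $\rho$. The required formula is
\[
(\rho\wedge\varphi_0)\ \vee\bigvee_{i,j\in I_1,\ u,v\in E_1}\bigl(i\ne j\wedge u\ne v\wedge\varphi_{ijuv}\bigr).
\]
It is equivalent to $\varphi$ and can be computed in polynomial time.\qed

\end{document}
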